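# A canonical basis for planar electrical networks via periplectic translation functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a basis of the grove algebra, the homogeneous coordinate ring of the space of planar electrical networks. It has nonnegative structure constants, takes nonnegative values on networks, is permuted by the dihedral group, and is compatible with all electroid varieties. This gives, in every degree, the electrical canonical basis conjectured by Gao, Lam and Xu. We also show that the ideal of every electroid variety is generated by grove coordinates.

## Introduction

### 0.1. Background

The dual canonical basis of the homogeneous coordinate ring of a Grassmannian is closely tied to total positivity. Its elements are nonnegative on the totally nonnegative part, the cyclic shift permutes them, and the ideal of each positroid variety is spanned by some of them [La3].

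Planar electrical networks have a parallel geometry. The grove measurements $L_\sigma$ of [KW] send a network with $n$ boundary vertices to a point of a projective variety $X_n$. Lam [La1] realized $X_n$ as a linear section of $\mathrm{Gr}(n-1,2n)$ and stratified it by *electroid varieties*. Its homogeneous coordinate ring $G_n=\bigoplus_d G_{n,d}$ is the *grove algebra*.

Gao, Lam and Xu [GLX] constructed a positive basis of $G_{n,2}$, the Bush basis. They conjectured that every $G_{n,d}$ has an *electrical canonical basis*, with the analogues of the properties above, in which monomials in the $L_\sigma$ expand positively. To our knowledge, no such basis was known for $d\ge3$.

Lusztig's bases do not directly provide one. The basis for $\mathrm{Gr}(n-1,2n)$ becomes linearly dependent on $X_n$. The variety $X_n$ is also a Lagrangian Grassmannian [BGKT, CGS], but networks are generated by transvections and not by the Chevalley generators of the symplectic group.

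### 0.2. The goal

**Main Theorem.** *For $n\ge2$, the algebra $G_n$ has a basis of homogeneous elements with the following properties.*

1. *The elements of degree one are the grove coordinates $L_\sigma$.*
2. *The structure constants are nonnegative integers.*
3. *On any planar network, each element is a polynomial in the conductances with nonnegative integer coefficients.*
4. *The dihedral group of order $4n$, generated by planar duality and reflection, permutes the basis.*
5. *The ideal of each electroid variety is spanned by a subset of the basis.*

We do not claim that the degree two part is the Bush basis. Positivity of monomials and properties (3)–(5) concern one degree at a time. If the conjecture is read as prescribing the Bush basis in degree two, one uses that basis for $d=2$ and ours for $d\ge3$.

### 0.3. An overview

The approach comes from Bao and Wang [BW]. The natural module $V$ of an ortho-symplectic Lie superalgebra is self-dual. As a result, the summands of $-\otimes V$ act on a type $A$ Fock space by sums $E_i+F_{-i}$ of a raising and a lowering operator. The subalgebra generated by these sums has a canonical basis theory of its own, triangular with respect to Lusztig's and governed by a Schur duality.

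We apply this idea when $V$ is self-dual through an *odd* form. The translation functors of the periplectic Lie superalgebra act by $E_i+F_{i-1}$, and these are the operators that attach an edge to the boundary of a network. The other side of the Schur duality is the affine VW supercategory. We work at $q=1$ and take the characters of its simple modules as our basis, so no bar involution is needed.

There are three main steps. A product of two characters is again a character. The space $G_{n,d}$ is defined by vanishing on certain words, so it contains the simple constituents of its characters. Finally, rotation is a nonnegative operator of finite order, hence a permutation.

### 0.4. Earlier work

The electrical Lie algebra is due to Lam and Pylyavskyy [LP]. The periplectic translation functors and the affine VW supercategory are taken from [B1, B2, CP]. Nehme and Stroppel [NS] connected these subjects through a quantum electrical coideal algebra and its KLR-type categorification. The identification of a Grothendieck group with the electrical enveloping algebra should be credited to them, although we prove the version we need. For electrical quantum groups see also [AMS]. Our use of Frobenius splitting follows the treatment of positroid varieties in [KLS] and the leading-term method of [Kn].

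### 0.5. Organization

Part 1 constructs a positive basis of the electrical enveloping algebra. Part 2 describes the grove algebra and its electroid ideals, and proves the Main Theorem.

**Convention and notation.** We write $\mathbb N=\{0,1,\dots\}$ and $e^{(k)}=e^k/k!$. In Chapters 1 and 2, modules are taken over an algebraically closed field $\mathbb K\supseteq\mathbb C$. Afterwards $\mathbb K=\mathbb C$.

# Part 1. Representation theory

## Chapter 1. Preliminaries

This chapter fixes notation and states the results quoted in Part 1.

### 1.1. The algebra $\mathbf U$

Let $\mathbf U$ be the $\mathbb C$-algebra with generators $e_i$ ($i\in\mathbb Z$) and relations
$$e_ie_j=e_je_i\quad(|i-j|>1),\qquad e_i^2e_j-2e_ie_je_i+e_je_i^2=-2e_i\quad(|i-j|=1).\tag{1.1}$$
It is an enveloping algebra, hence a domain and a Hopf algebra with the $e_i$ primitive.

For $J\subset\mathbb Z$, let $\mathbf U_J$ be the subalgebra generated by the $e_i$ with $i\in J$. We view a functional on $\mathbf U_J$ as a function on words $w$ in $J$, by evaluating it on the monomials $e_w$. The product of functionals is then the shuffle product.

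Replacing $-2e_i$ by $0$ in (1.1) gives the Serre presentation of the algebra $U(\mathfrak n_J)$ of type $A$. For the filtration by word length, $\operatorname{gr}\mathbf U_J$ is a quotient of $U(\mathfrak n_J)$.

### 1.2. Degenerate affine Hecke algebras

Let $H_r$ be the degenerate affine Hecke algebra, with polynomial generators $y_1,\dots,y_r$. The *character* of a finite-dimensional module $M$ is the function $w\mapsto\dim M_w$, where $M_w$ is the joint generalized eigenspace of the $y_k$ for $w\in\mathbb K^r$.

For a simple module $S$, we call $r$ its *degree*. All words occurring in $S$ have the same multiset of letters, its *content*. The following facts are standard [Kl, Part I].

- **(H1)** The simple characters are linearly independent. They are unchanged by swapping neighbouring letters $a,b$ with $a-b\ne\pm1$. For finite $J\subset\mathbb Z$, those of degree $r$ with content in $J$ form a basis of the dual of $U(\mathfrak n_J)_r$.
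- **(H2)** There is one simple module with content $\{i,\dots,i\}$ of degree $k$. Its dimension is $k!$.
- **(H3)** If the contents of $S$ and $S'$ lie in two different cosets of $\mathbb Z$, then the induced module $S\circ S'$ is simple. Its character is the shuffle product of their characters.

### 1.3. The category $\mathcal V$

The affine VW supercategory $\mathcal V$ has objects $r\in\mathbb N$. Morphisms $r\to r'$ are combinations of diagrams with $r$ bottom and $r'$ top endpoints. They are built from a crossing $s$, a dot $y$, a cap $\cap$ and a cup $\cup$. A subscript gives the position of the leftmost strand involved.

Distant generators commute, except that cups and caps are odd and anticommute. The crossings satisfy the relations of the symmetric groups, and
$$\begin{gathered}\cap_1\cup_2=-1,\qquad \cap_2\cup_1=1,\qquad s_2\cup_1=s_1\cup_2,\qquad s\cup=-\cup,\\ y_2=sy_1s+s+\cup\cap,\qquad \cap y_2=\cap(y_1+1).\end{gathered}\tag{1.2}$$
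Thus a dot passes through a crossing at the cost of terms in which both have been removed. We use the following results of [B2].

- **(V1)** We have $\cap s=\cap$, $\ \cap_1s_2=\cap_2s_1$, $\ y_2\cup=(y_1-1)\cup$, and $\cap y_1^k\cup=0$ for $k\ge0$.
- **(V2)** An undotted diagram is zero or, up to sign, a reduced Brauer diagram with no more crossings. Reduced Brauer diagrams, with any number of dots at one chosen end of each strand, form a basis of $\operatorname{Hom}(r,r')$. A diagram with $k$ dots is a combination of basis diagrams with at most $k$ dots.
- **(V3)** The quotient of $\operatorname{End}(r)$ by the morphisms factoring through smaller objects is $H_r$.

The relations show that $y\mapsto y+c$ is an automorphism of $\mathcal V$ for every scalar $c$. They also give an anti-automorphism
$$s\mapsto-s,\qquad y\mapsto-y,\qquad \cap\mapsto\cup,\qquad \cup\mapsto-\cap.\tag{1.3}$$

A *$\mathcal V$-module* is a linear functor $r\mapsto M_r$ to finite-dimensional vector spaces. Its character is $\operatorname{ch}M(w)=\dim M_w$, defined on words of all lengths.

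## Chapter 2. Characters of $\mathcal V$-modules

In this chapter we show that characters are functionals on $\mathbf U$, and that they are closed under multiplication.

### 2.1. Simple modules

Let $S$ be a simple $H_p$-module, regarded as an $\operatorname{End}(p)$-module by (V3). Let $L(S)$ be the quotient of $\operatorname{Hom}(p,-)\otimes_{\operatorname{End}(p)}S$ by the vectors killed by every morphism to $p$. This functor is simple. It satisfies $L(S)_p=S$, and $L(S)_r=0$ unless $r\in p+2\mathbb N$.

**Lemma 2.1.** *Let $f$ be a monic polynomial with $f(y_1)S=0$, where $f=1$ if $p=0$. Then $f(y_1)L(S)_r=0$ for all $r\ge1$. Moreover, $L(S)_r$ is spanned by the images of $S$ under basis diagrams with fewer than $\deg f$ dots on each strand. In particular, it is finite-dimensional.*

*Proof.* We first note that $\cap y_1^ks=\cap y_1^k$. Indeed, by induction,
$$\cap y_1^{k+1}s=\cap y_1^k(sy_2-1+\cup\cap)=\cap y_1^k(y_2-1)=\cap y_1^{k+1}.$$

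We must show that $af(y_1)b$ kills $S$ for all basis diagrams $a:r\to p$ and $b:p\to r$. This is clear if $a$ has a cup or $b$ has a cap.

Otherwise, place the dots of $a$ at the bottom and those of $b$ at the top. Up to sign and permutations of the $p$ strands, $a$ has the form $y^k\otimes a'$ or $\cap_1(y^k\otimes a')$. Likewise $b$ has the form $y^l\otimes b'$ or $(y^l\otimes b')\cup_1$. If either has the first form, then $f(y_1)$ commutes past it and acts on $S$ by zero.

It remains to treat $T=\cap_1(g(y)\otimes c)\cup_1$, where $f$ divides $g$ and $c\in\operatorname{End}(p+1)$ is a basis diagram. Consider the first top and first bottom endpoints of $c$, and place the dots of their strands there.

- If these endpoints lie on the same strand, then $T=0$ by (V1).
- If the top one lies on a cup, then $T$ has the factor $\cap_1g(y_1)y_2^k\cup_2=-g(y_1)(y_1+1)^k$.
- If the bottom one lies on a cap, then $T$ has the factor $\cap_2g(y_1)y_2^k\cup_1=g(y_1)(y_1-1)^k$.
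- Otherwise, with $h(y)=g(y)(y+1)^k(y-1)^l$, the morphism $T$ has the factor
$$\cap_1g(y_1)y_2^ks_2y_2^l\cup_1=\cap_1h(y_1)s_1\cup_2=\cap_1h(y_1)\cup_2=-h(y_1).$$

These factorizations take place in $\operatorname{End}(p)$, so $T$ kills $S$.

Finally, consider a basis diagram with at least $\deg f$ dots on one strand. Modulo diagrams with fewer dots, it equals a diagram containing $y_1^{\deg f}$: move that strand to the first position and back. The spanning statement follows by induction on the number of dots. ∎

Put $\chi_S=\operatorname{ch}L(S)$. For every $\mathcal V$-module $M$ we have
$$\operatorname{ch}M=\sum_Sm_S\chi_S,\qquad \operatorname{ch}M(ww')=\sum_{S,S'}m_{S,S'}\,\chi_S(w)\chi_{S'}(w'),\tag{2.1}$$
with coefficients in $\mathbb N$. Both sums are finite on words of bounded length.

To see this, fix $\ell$. A finite-dimensional simple module over $\bigoplus_{r,r'\le\ell}\operatorname{Hom}(r,r')$ is determined by its lowest nonzero component, so it is the truncation of some $L(S)$. The first formula is therefore the Jordan–Hölder theorem.

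For the second, let two copies of $\mathcal V$ act on the first $a$ and the last $b$ strands of $M_{a+b}$. Multiplying the cups and caps of the second copy by $(-1)^{\lfloor a/2\rfloor}$ makes the actions commute. Then $m_{S,S'}$ is the multiplicity of $L(S)\boxtimes L(S')$ in the resulting module $\operatorname{Res}M$.

### 2.2. Diagrams and eigenvalues

Label the bottom and top of a reduced Brauer diagram by words $w$ and $v$. Call the diagram *compatible* if its through strands join equal letters, and its cups and caps join letters differing by $1$. Let $1_w$ denote the projection onto $M_w$.

**Lemma 2.2.** *The operators $1_va1_w$ on a module $M$, with $a$ a morphism, are spanned by the operators $1_v\,g(y)Dg'(y)\,1_w$, with $D$ compatible and $g,g'$ polynomials.*

*Proof.* Let $E_k$ be the span of the operators of the latter form, where $D$ is any reduced diagram with at most $k$ crossings. Suppose that $D$ has $k$ crossings and an incompatible strand.

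Let $z$ be the operator on $E_k$ given by the dot at one end of this strand, minus the dot at the other end, minus the shift in $\{0,\pm1\}$ prescribed by (1.2) and (V1). Sliding the dot gives $z(1_vD1_w)\in E_{k-1}$. The operator $z$ preserves $E_{k-1}$ and has a single eigenvalue, which is nonzero. Hence $1_vD1_w\in E_{k-1}$, and we conclude by induction. ∎

Call $J,J'\subset\mathbb K$ *separated* if $a-b\notin\{0,\pm1\}$ for all $a\in J$ and $b\in J'$.

**Corollary 2.3.**

1. *If $\chi_S(w)\ne0$, then the letters of $w$ consist of the content of $S$ together with some pairs $\{a,a+1\}$.*
2. *Let $M$ be simple and let $J,J'$ be separated. Counted with multiplicity, at most one term in the second sum of (2.1) is nonzero on pairs of words $w$ in $J$ and $w'$ in $J'$.*

*Proof.* A nonzero vector of $L(S)_w$ has nonzero image in $S$ under some morphism. Diagrams with a cup contribute zero, so (1) follows from Lemma 2.2.

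For (2), a compatible diagram from $ww'$ to $vv'$ consists of two diagrams side by side. Since $M$ is simple, Lemma 2.2 shows that a submodule of $\operatorname{Res}M$ meeting one of the spaces $M_{ww'}$ contains all of them. ∎

### 2.3. The electrical relations

**Proposition 2.4.** *Characters of $\mathcal V$-modules are unchanged by swapping neighbouring letters $a,b$ with $a-b\ne\pm1$. On words in $\mathbb Z$, they are functionals on $\mathbf U$.*

*Proof.* For fixed words $u,v$, the spaces $\bigoplus_{|w|=r}M_{uwv}$ form a $\mathcal V$-module. It is therefore enough to check the relations with no surrounding letters. By (2.1) we may take $M=L(S)$ with $\deg S\le3$.

In degrees $2$ and $3$, use (H1). In degree $0$, Lemma 2.1 gives $L(S)_r=0$ for $r>0$.

Let $S=\mathbb Kv$ have degree one, with $y_1v=av$. Then $y_1=a$ on $L(S)$ by Lemma 2.1, so all dots act by combinations of undotted diagrams. The space $L(S)_3$ is spanned by
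$$\alpha=\cup_1v,\qquad \beta=\cup_2v,\qquad \gamma=s_2\alpha=s_1\beta.$$
The three cap diagrams $\cap_1$, $\cap_2$, $\cap_1s_2$ send $(\alpha,\beta,\gamma)$ to
$$(0,-v,-v),\qquad (v,0,v),\qquad (-v,v,0),$$
respectively. Hence $\alpha,\beta$ form a basis and $\gamma=\alpha+\beta$.

From $y_2=a+s_1+\cup_1\cap_1$ we get $y_2\alpha=(a-1)\alpha$ and $y_2\beta=(a+1)\beta$. Also $y_3\alpha=a\alpha$ and $y_3\beta=(y_2-1)\beta=a\beta$. Thus, up to length three,
$$\chi_S=(a)+(a,a-1,a)+(a,a+1,a).$$
This satisfies (1.1). ∎

It follows that every letter occurring in $L(S)$ is congruent modulo $\mathbb Z$ to a letter of $S$. Otherwise we could move the first exceptional letter to the front, contradicting Lemma 2.1.

### 2.4. Products

**Proposition 2.5.** *If $S$ and $S'$ are simple modules over $\mathbb C$ with contents in $\mathbb Z$, then $\chi_S\chi_{S'}$ is the character of a $\mathcal V$-module.*

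*Proof.* Let $R=\mathbb C[x]_{(x)}$, and let $\mathbb K$ be an algebraic closure of $\mathbb C(x)$. Write $S'[x]$ for the twist of $S'$ by $y\mapsto y+x$. The module $T=S\circ S'[x]$ is simple over $\mathbb K$ by (H3). It has a natural $R$-form $T_R$.

All letters of $L(T)$ lie in the separated sets $\mathbb Z$ and $x+\mathbb Z$. By Corollary 2.3(2), the function $\chi_T(ww')$, for $w$ in $\mathbb Z$ and $w'$ in $x+\mathbb Z$, is a product of two simple characters. Its values in the lowest degree identify them:
$$\chi_T(ww')=\chi_S(w)\,\chi_{S'[x]}(w').$$
By Proposition 2.4, $\chi_T$ is the shuffle product of $\chi_S$ and $\chi_{S'[x]}$.

The construction of $L(T)$ commutes with field extension, so $L(T)$ is defined over $\mathbb C(x)$. Let $M_r$ be the $R$-span of the images of $T_R$ in $L(T)_r$. We may choose $f$ in Lemma 2.1 with coefficients in $R$. The spanning argument there then shows that $M_r$ is finitely generated, hence an $R$-lattice.

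The character of the $\mathcal V$-module $M/xM$ is obtained by setting $x=0$ in all letters. It is $\chi_S\chi_{S'}$. ∎

## Chapter 3. The canonical basis of $\mathbf U$

We now dualize the simple characters. All contents from here on lie in $\mathbb Z$.

**Theorem 3.1.** *There is a basis $\mathbf B=\{b_S\}$ of $\mathbf U$ with $\chi_T(b_S)=\delta_{S,T}$. Each $\mathbf U_J$ is spanned by the $b_S$ with content in $J$. Moreover:*

1. *The multiplication and comultiplication have structure constants in $\mathbb N$.*
2. *All divided powers $e_i^{(k)}$ belong to $\mathbf B$.*
3. *If $J,J'$ are separated, $b\in\mathbf B\cap\mathbf U_J$ and $b'\in\mathbf B\cap\mathbf U_{J'}$, then $bb'\in\mathbf B$.*
4. *The automorphisms $e_i\mapsto e_{i+1}$ and $e_i\mapsto e_{-i}$ preserve $\mathbf B$.*

*Proof.* Fix a finite set $J$ and an integer $r$. Consider the span of the $e_w$, with $w$ a word in $J$ of length at most $r$. By §1.1 and (H1), its dimension is at most the number of $S$ with content in $J$ and degree at most $r$.

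The corresponding $\chi_S$ are linearly independent on this span, because $\chi_S$ vanishes below length $\deg S$ and equals $\operatorname{ch}S$ in that length. All other $\chi_T$ vanish on it, by Corollary 2.3(1). The dual bases are therefore compatible as $J$ and $r$ grow, and their union is $\mathbf B$.

For (1), the number $\chi_T(b_Sb_{S'})$ is the coefficient $m_{S,S'}$ in (2.1) for $M=L(T)$. The assertion about comultiplication is Proposition 2.5.

Part (2) follows from the expansion $e_w=\sum_S\chi_S(w)b_S$, Corollary 2.3(1) and (H2).

For (3), Corollary 2.3(2) shows that the products $bb'$ are the sums of pairwise disjoint subsets of $\mathbf B$. These products are nonzero and span $\mathbf U_{J\cup J'}$. Hence each subset has one element.

For (4), twist modules by $y\mapsto y+1$, or dualize them using (1.3). ∎

# Part 2. Electrical networks

## Chapter 4. The grove algebra

In this chapter we describe $G_{n,d}$ as a space of functionals on $\mathbf U_n:=\mathbf U_{\{1,\dots,n-1\}}$.

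### 4.1. Networks and matchings

Let $\mathrm{TL}_n$ be the vector space with basis the noncrossing matchings of $2n$ points on a circle. Placing $n$ points at the top and $n$ at the bottom makes it the Temperley–Lieb algebra with loop value $0$. Denote its usual generators by $u_1,\dots,u_{n-1}$, and rotation by one point by $\rho$.

We encode a network by its medial graph $\Gamma$. This is a four-valent graph in a disk with $2n$ boundary endpoints. As in [La1], cactus networks are allowed. The two resolutions of a vertex have weights $1$ and the conductance of the corresponding edge. Summing over all resolutions without closed loops gives
$$L(\Gamma)=\sum_\sigma L_\sigma(\Gamma)\,\sigma\in\mathrm{TL}_n .$$
The coefficients are the grove measurements. The variety $X_n\subset\mathbb P(\mathrm{TL}_n)$ is the Zariski closure of the points $[L(\Gamma)]$. It is stable under reflections and under $\rho$, which is planar duality.

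Let $\tau$ be any matching of the $2n$ points, with $c(\tau)$ crossings. The electroid variety $X_\tau$ is the closure of the points $[L(\Gamma)]$ for which $\Gamma$ is a drawing of $\tau$ with $c(\tau)$ crossings. For an arc $C$ of the circle, let $h_C(\tau)$ count the chords with exactly one end in $C$. We use the following results.

- **(E1)** [La1, La2] We have $\dim X_\tau=c(\tau)$, and $X_n=X_\tau$ for the matching by diameters. The inclusion order is graded by $c$, and every interval of length two has two middle elements.
- **(E2)** [La1] As a set, $X_\tau$ is cut out of $X_n$ by those $L_\sigma$ for which $h_C(\sigma)>h_C(\tau)$ for some arc $C$.
- **(E3)** [BGKT, CGS] The variety $X_n$ is $\mathrm{LG}(n-1,2n-2)$ in its Plücker embedding. In particular, it is smooth and projectively normal, with canonical bundle $\mathcal O(-n)$.

Statement (E2) is Lam's description of $X_\tau$ as the intersection of $X_n$ with a positroid variety, with the affine Bruhat order written as rank conditions.

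A product of elements $1+tu_i$ is $L(\Gamma)$ for a wiring diagram $\Gamma$. A reduced word for the longest permutation gives the matching by diameters. Such products are therefore dense in $X_n$.

Define algebra homomorphisms
$$\pi_d:\mathbf U_n\to\mathrm{TL}_n^{\otimes d},\qquad e_i\mapsto\sum_{k=1}^d1^{\otimes(k-1)}\otimes u_i\otimes1^{\otimes(d-k)}.$$
Since $u_i^2=0$, we have
$$(a+bu_i)^{\otimes d}=\sum_{k=0}^da^{d-k}b^k\,\pi_d(e_i^{(k)}).\tag{4.1}$$
Hence $A_{n,d}:=\pi_d(\mathbf U_n)$ is the span of the $d$th tensor powers of the points of the cone over $X_n$. That is, $A_{n,d}=G_{n,d}^*$.

Let $\ell_\sigma\in\mathbf U_n^*$ be the coefficient of $\sigma$ in $\pi_1$. We identify $G_{n,d}$ with the span of the products of $d$ of the $\ell_\sigma$.

### 4.2. The level of a functional

A functional has *level at most $d$* if it vanishes on every word containing $d+1$ consecutive equal letters. Each $\ell_\sigma$ has level at most one, and levels add under shuffle products.

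Let $N$ be the group of upper unitriangular $n\times n$ matrices, with elementary subgroups $x_i(t)$. The restriction of a nonzero $\varphi\in\mathbf U_n^*$ to words of the least length on which it is nonzero satisfies the Serre relations. It is therefore a polynomial on $N$, which we call the *lowest term* of $\varphi$.

Lowest terms are multiplicative. The lowest terms of the $\ell_\sigma$ are exactly the nonzero minors on $N$. Indeed, both are the indicator functions of the sets of reduced words of $321$-avoiding permutations; see [BFZ, §2.4].

**Proposition 4.1.** *The space $G_{n,d}$ consists of all functionals on $\mathbf U_n$ of level at most $d$. The algebra $G_n$ has the same Hilbert function as the Schubert variety $Y\subset\mathrm{Gr}(n,2n)$ of shape $(n-1,\dots,1,0)$.*

*Proof.* Send $g\in N$ to the graph of $g-1$ in $\mathbb C^n\oplus\mathbb C^n$, and interleave the two standard bases. This identifies $N$ with the open cell of $Y$. The Plücker coordinates span the same space as the minors of $g$.

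The complement of $N$ in $Y$ consists of divisors $D_1,\dots,D_{n-1}$. The Plücker coordinate $p_0$ that equals $1$ on $N$ vanishes to order one on each. Every point in the open cell of $D_i$ is the limit, as $t\to\infty$, of a line
$$g+t\,uv^T,\qquad g\in N,\quad u\in\varepsilon_i+\langle\varepsilon_1,\dots,\varepsilon_{i-1}\rangle,\quad v\in\varepsilon_{i+1}+\langle\varepsilon_{i+2},\dots,\varepsilon_n\rangle .$$
The limit is spanned by $(0,u)$ and the part of the graph over $v^\perp$. Each such line has the form $g'x_i(t)g''$ with $g',g''\in N$.

Let $f$ be the lowest term of a functional of level at most $d$. Then $f$ has degree at most $d$ on all these lines, so its pole along each $D_i$ has order at most $d$. Schubert varieties are projectively normal [BK, Chapter 3]. Hence $fp_0^d$ is a form of degree $d$ in the Plücker coordinates, and $f$ lies in the span $P_d$ of products of $d$ minors.

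The functionals of level at most $d$ thus form a space of dimension at most $\dim P_d$. This space contains $G_{n,d}$, whose lowest terms span $P_d$. Both assertions follow. ∎

### 4.3. Translation functors

Let $V$ be the natural module of the periplectic Lie superalgebra $\mathfrak p(m)$, and let $Z$ be a finite-dimensional weight module. By [B2], the category $\mathcal V$ acts on the spaces $Z\otimes V^{\otimes r}$ by $\mathfrak p(m)$-homomorphisms.

The generalized eigenspaces of the dot on $Z\otimes V$ are the exact translation functors $\Theta_iZ$. The thin Kac modules have linearly independent characters and are indexed by the $m$-element subsets of $\mathbb Z$. By [B1], the functor $\Theta_i$ acts on their span by moving an element from $i-1$ or $i+1$ to a vacant position $i$, summing over both possibilities. This is the action by a raising plus a lowering operator described in §0.3.

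**Proposition 4.2.** *The space $G_{n,1}$ is spanned by restrictions of characters of $\mathcal V$-modules.*

*Proof.* For a thin Kac module $Z$ and a weight $\mu$, the weight spaces $(Z\otimes V^{\otimes r})_\mu$ form a $\mathcal V$-module. Its character is
$$w\mapsto\dim(\Theta_{w_r}\cdots\Theta_{w_1}Z)_\mu .$$
On $\mathbf U_n$, these characters span the matrix coefficients of the action on subsets. They have level at most one, since $\Theta_i^2$ acts by zero.

Take two subsets of $\{0,\dots,n-1\}$, the second obtained from the first by moves to the right. The shortest words joining them use only such moves, so the lowest term of that matrix coefficient is a minor. As $m$ varies, all nonzero minors arise in this way. We conclude by Proposition 4.1. ∎

## Chapter 5. Ideals of electroid varieties

This chapter proves the geometric statement needed for part (5) of the Main Theorem.

### 5.1. Conditions from one base point

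Number the boundary points $1,\dots,2n$. The numbers $h_{[1,k]}(\tau)$ are the heights of a Dyck path. Every Dyck path arises from exactly one noncrossing matching, and we identify the two. Let $|P|$ be the number of boxes between a path $P$ and the lowest path.

Let $\tau_P$ join the $k$th up step of $P$ to its $k$th down step, for every $k$. This matching has path $P$, and $c(\tau_P)=|P|$.

**Lemma 5.1.** *The ideal $I_P=(L_\sigma:\sigma\not\le P)$ of $G_n$ is the ideal of $X_{\tau_P}$.*

*Proof.* For $1\le i<2n$, let $u_i$ act on matchings at the boundary points $i,i+1$. By rotation invariance, the operators $1+tu_i$ preserve $X_n$. If a path has a valley at $i$, then $u_i$ adds a box there. Otherwise it gives zero or a lower path.

Rescale each $\sigma$ by $z^{|\sigma|}$ and let $z\to\infty$. Then $1+z^{-1}tu_i$ tends to $1+tE_i$, where $E_i$ only adds a box. The $E_i$ are the Chevalley generators acting on $\bigwedge^n\mathbb C^{2n}$. The orbit closure of the lowest path under them is $Y$.

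The initial ideal of $X_n$ for this grading is therefore contained in the ideal of $Y$. By Proposition 4.1, the two are equal.

Consequently $\operatorname{gr}(G_n/I_P)$ is a quotient of $\mathbb C[Y]/(p_\sigma:\sigma\not\le P)$. The latter is the homogeneous coordinate ring of a Richardson variety, a domain of dimension $|P|+1$ (see [KLS]).

On the other hand, $I_P$ vanishes on $X_{\tau_P}$, which has dimension $|P|$. So the quotient is not proper. Hence $G_n/I_P$ is a domain of dimension $|P|+1$, and the lemma follows. ∎

### 5.2. Frobenius splitting

All our varieties are defined over $\mathbb Q$. We reduce them modulo a sufficiently large prime $p$, and use three facts from [BK, Chapter 1].

- An anticanonical section $\delta$ on a smooth projective variety defines a Frobenius splitting if, at some point, the $(p-1)$st power of the product of the local coordinates occurs in $\delta^{p-1}$. The divisor of $\delta$ is then compatibly split.
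- Intersections and irreducible components of compatibly split subvarieties are compatibly split.
- The splitting extends to the section ring. Hence any sum of homogeneous ideals of compatibly split subvarieties is radical.

**Lemma 5.2.** *There is a splitting of $X_n$ compatible with every $X_\tau$.*

*Proof.* Let $\delta=\prod_{j=0}^{n-1}L_{\rho^j(1)}$, where $1$ is the identity diagram. By (E3) this is an anticanonical section.

We first expand it over $\mathbb Q$. For $a<b$, the functional $x_{ab}=\ell_{u_a\cdots u_{b-1}}$ has the matrix entry $g_{ab}$ as its lowest term. Thus $\mathbf U_n^*$ is the power series ring in the $x_{ab}$.

The completed local ring of $X_n$ at $[1]$ maps onto this ring by $L_\sigma/L_1\mapsto\ell_\sigma$. Both rings are regular of dimension $\binom n2$, so the map is an isomorphism. The $x_{ab}$ are therefore local coordinates.

Give $x_{ab}$ weight $b-a$. For $0<j<n$, the lowest terms of the $\ell_{\rho^j(1)}$ are the $n-1$ upper right corner minors. Their product is the part of $\delta$ of least weight.

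Within each such minor, the diagonal term is the unique minimum for the second weighting $(b-a)^2$. The product of these diagonal terms is $\prod_{a<b}x_{ab}$. Hence its $(p-1)$st power occurs in $\delta^{p-1}$ with coefficient $1$, and $\delta$ defines a splitting.

A matching other than the one by diameters has a chord inside some arc of $n$ consecutive points. By (E2), a factor of $\delta$ vanishes on its electroid variety. So the $X_\tau$ of codimension one are components of $\{\delta=0\}$.

By (E1), an $X_\tau$ of larger codimension is a component of the intersection of two electroid varieties of one higher dimension. We conclude by induction. ∎

**Theorem 5.3.** *The ideal of $X_\tau$ in $G_n$ is generated by grove coordinates.*

*Proof.* For each of the $2n$ base points, take the ideal $I_P$ attached to the Dyck path of $\tau$. Let $I$ be the sum of these ideals. Its zero set is $X_\tau$ by (E2).

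By Lemmas 5.1 and 5.2, the reduction of $I$ modulo every large prime is radical. It therefore equals the reduction of the ideal of $X_\tau$. By generic flatness, the two ideals have the same Hilbert function in characteristic zero, so they are equal. ∎

## Chapter 6. The electrical canonical basis

We now combine the two parts.

### 6.1. The basis in degree $d$

Let $\mathbf B^*_{n,d}$ be the set of nonzero restrictions $\chi_S|_{\mathbf U_n}$ that have level at most $d$.

**Proposition 6.1.** *The set $\mathbf B^*_{n,d}$ is a basis of $G_{n,d}$. Its dual basis in $A_{n,d}$ consists of the nonzero elements $\pi_d(b)$ with $b\in\mathbf B\cap\mathbf U_n$.*

*Proof.* The set is linearly independent by Theorem 3.1, and it lies in $G_{n,d}$ by Proposition 4.1.

By Propositions 4.2 and 2.5, the space $G_{n,d}$ is spanned by nonnegative combinations of the $\chi_S$. Each $\chi_S$ is nonnegative on words. So if such a combination vanishes on a word, then all of its constituents do. Every constituent therefore has level at most $d$, which proves spanning.

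The second assertion follows because $\ker\pi_d$ is the annihilator of $G_{n,d}$. ∎

The inclusion $A_{n,d}\subset A_{n+1,d}$ thus takes basis elements to basis elements. The same is true of the injective map
$$A_{n,d}\to A_{n+2,d},\qquad a\mapsto a\cdot u_{n+1}^{\otimes d}=a\cdot\pi_d(e_{n+1}^{(d)}),\tag{6.1}$$
by Theorem 3.1(2) and (3). We may therefore read off the coefficients of an element after applying (6.1).

### 6.2. Proof of the Main Theorem

Take the union of the bases $\mathbf B^*_{n,d}$ over all degrees $d$.

**(2)** The product in $G_n$ is the product of functionals, so this follows from Theorem 3.1(1).

**(4)** Let $a\mapsto a^+$ denote the shift of indices by one. Choose the direction of $\rho$ so that it bends the top left endpoint down and the bottom right endpoint up. Then, for $a\in\mathrm{TL}_n$, the following identity of diagrams holds in $\mathrm{TL}_{n+2}$:
$$\rho(a)\,u_{n+1}=u_{n+1}u_n\cdots u_1\,a^+\,u_{n+1}.$$
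The operator $\rho^{\otimes d}$ preserves $A_{n,d}$, since $\rho$ preserves $X_n$. For $b\in\mathbf B\cap\mathbf U_n$ we obtain
$$\rho^{\otimes d}(\pi_db)\cdot u_{n+1}^{\otimes d}=\pi_d\big(e_{n+1}^{(d)}e_n^{(d)}\cdots e_1^{(d)}\,b^+\,e_{n+1}^{(d)}\big).$$
The right side has coefficients in $\mathbb N$ by Theorem 3.1. By (6.1), the matrix of $\rho^{\otimes d}$ on $A_{n,d}$ has entries in $\mathbb N$. It has finite order, so it is a permutation matrix.

The left-right reflection is induced by $e_i\mapsto e_{n-i}$. It preserves the basis by Theorem 3.1(4).

**(1)** Every noncrossing matching has a chord joining two neighbouring points. Some rotation of it therefore lies in $\mathrm{TL}_{n-1}\subset\mathrm{TL}_n$. By induction on $n$ and (4), every matching belongs to the basis of $A_{n,1}=\mathrm{TL}_n$. The dual basis is $\{L_\sigma\}$.

**(3)** Slice the medial graph horizontally. This writes
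$$L(\Gamma)=D_0V_1D_1\cdots V_kD_k ,$$
where each $D_j$ is a noncrossing diagram or zero. Each $V_j$ is $1+cu_i$ or $c+u_i$ on $m_j\ge2$ strands, with $c$ a conductance.

Choose $m\equiv n\pmod 2$ larger than $n$ and all the $m_j$. Let $\iota_j:m_j\to m$ add cups on the right. Caps shifted by one position give a diagram $p_j$ with $p_j\iota_j=1$. Hence $V_j=p_j(V_j\otimes1)\iota_j$.

It follows that $L(\Gamma)u_{n+1}u_{n+3}\cdots u_{m-1}$ is zero or a product in $\mathrm{TL}_m$ of elements $u_i$, $1+cu_i$ and $c+u_i$. By (4.1) and Theorem 3.1, the coefficients of its $d$th tensor power are polynomials in the conductances over $\mathbb N$.

By (6.1), the same holds for $L(\Gamma)^{\otimes d}\in A_{n,d}$. Its coefficients are the values on $\Gamma$ of the elements of $\mathbf B^*_{n,d}$.

**(5)** By Theorem 5.3, the ideal of $X_\tau$ is spanned by products $L_\sigma\chi$, where $L_\sigma$ vanishes on $X_\tau$ and $\chi$ is a basis element. By (1) and (2), such a product is a nonnegative combination of basis elements.

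Evaluate it on a drawing of $\tau$ with positive conductances. By (3), every basis element in the combination vanishes there. These points are Zariski dense in $X_\tau$, so each of these basis elements lies in the ideal. ∎
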